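\documentclass[aps,twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Periodically driven quantum ratchets: Dense resonances and unbounded currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum particle in a cosine potential, rocked by a two-harmonic force which violates the shift and time-reversal symmetries. Avoided crossings of Floquet states are known to raise the directed current of this ratchet to about one recoil momentum. We prove that the enhancement has no upper limit. Every open set of frequencies, lattice depths and driving amplitudes contains resonances at which the asymptotic current is arbitrarily large, in either direction, and we obtain their heights. For a dense $G_\delta$ set of parameters the running average of the momentum is unbounded both above and below, and the quasienergy spectrum is purely singular continuous. Neither the lattice nor the driving has to be weak. The main step is a proof that crossings of arbitrarily high order have a nonzero gap.
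\end{abstract}

\maketitle

\section{Introduction}

An unbiased ac force can transport particles through a periodic potential once the symmetries which reverse the velocity are broken \cite{Flach,Schanz,review}. For coherent quantum motion, Denisov, Morales-Molina, Flach and H\"anggi traced the current to the desymmetrization of Floquet states \cite{source}, see also \cite{EPL}. Their computations showed peaks at avoided crossings, with heights of the order of the recoil momentum. Transport resonances have since been observed with Bose-Einstein condensates \cite{Salger,Grossert}. Heimsoth, Creffield and Sols derived the principal resonances of a weakly driven flashing ratchet from a perturbative three-level model \cite{Heimsoth}, and found currents of the same order.

Unbounded currents \cite{Lundh,Gong} and continuous quasienergy spectra \cite{Casati} are known for kicked systems. Smooth driving is much more stable. It produces no absolutely continuous spectrum \cite{Howland}. The spectrum is pure point at rational frequencies \cite{Enss} and, for weak perturbations, at most frequencies \cite{Duclos}. Unbounded growth of Sobolev norms has been obtained with potentials constructed for that purpose \cite{Bourgain}. Hone, Ketzmerick and Kohn argued that, for a given smooth system, weakly avoided crossings should destroy the Floquet states on a dense set of amplitudes \cite{Hone}. As they point out, this rests on the unproved assumption that avoided crossings occur in every parameter interval. The difficulty is that the gaps are smaller than any power of the level number, while a given model has only a few parameters with which to open them.

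Here we show that such gaps are open for the tilting ratchet of Ref.~\cite{source}, at arbitrary amplitudes, and we determine their effect on the current. To our knowledge this is the first proof of unbounded rectification, and of singular continuous spectrum, for this model.

In Section II we define the model and state the results. Section III deals with the violation of symmetry at high momenta and with rational frequencies. In Section IV we construct the resonances and prove that their gaps are open. Section V is concerned with the current, and Section VI contains our conclusions. Four technical steps are carried out in Appendices A--D.

\section{Model set-up}

We set $\hbar=1$ and start from
\begin{gather}
H_{\rm lab}=\frac{p^2}{2}+V\cos x-xE(t),\\
E(t)=E_1\cos s+E_2\cos(2s+\theta),\quad s=\omega t+s_0 .\nonumber
\end{gather}
The model of Ref.~\cite{source} takes this form, with $V=\hbar^{-2}$, after a rescaling of time. Our unit of momentum is the recoil momentum of that work. In the frame which follows a free driven particle the Hamiltonian becomes
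\begin{gather}
H(s)=\frac{p^2}{2}+W,\qquad W=V\cos[x+\lambda X(s)],\label{H}\\
X(s)=-\cos s-\frac{\rho}{4}\cos(2s+\theta),\nonumber
\end{gather}
where $\lambda=E_1/\omega^2$ and $\rho=E_2/E_1$. The momenta in the two frames differ by $a=\lambda\omega X'(s)$, which has zero mean. We consider (\ref{H}) on $2\pi$-periodic functions, with plane waves $|j\ra$. This corresponds to zero quasimomentum for the vector potential of zero mean.

Let $U$ be the propagator over one period $T=2\pi/\omega$. The running and the asymptotic current are
\begin{equation}
P(t)=\frac1t\int_0^t\la\psi(t')|p|\psi(t')\ra dt',\quad J=\lim_{t\to\infty}P(t).
\end{equation}
The shift and time-reversal symmetries are both violated when
\begin{equation}
\rho\sin\theta\neq0 .\label{broken}
\end{equation}
We fix any such $\rho,\theta$, any phase $s_0$, and any smooth normalized initial state $\psi$, for example $|0\ra$. The control parameters are $q=(\omega,u)\in(0,\infty)^3$, with $u=(V,\lambda)$. A property is called \emph{generic} if it holds on a dense $G_\delta$ set, that is, on a countable intersection of dense open sets. We prove three statements.

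\medskip
(I) \emph{There is a dense set of points $q_0$ at which $U$ has a complete set of nondegenerate Floquet states $\phi_\alpha$, with the following property. For every $\alpha$ and either sign there are points $q_n\to q_0$, labeled by infinitely many positive integers $n$, at which $J$ exists and}
\begin{equation}
J(q_n)=\pm\frac n2|C_\alpha|^2+o(n),\qquad C_\alpha=\la\phi_\alpha|\psi\ra .\label{height}
\end{equation}
\emph{Hence $J$ is unbounded above and below on every open set of parameters.}

(II) \emph{For generic $q$,}
\begin{equation}
\limsup_{t\to\infty}P(t)=+\infty,\qquad\liminf_{t\to\infty}P(t)=-\infty .
\end{equation}

(III) \emph{For generic $q$ the spectrum of $U$ is purely singular continuous.}
\medskip

We use the Floquet Hamiltonian $K=-i\omega\partial_s+H(s)$ and the basis $|j,m\ra=e^{ijx-ims}/2\pi$. The parameters will often be complex. We write $\la j\ra=1+|j|$ and denote positive constants by $c,C$.

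We also need some classical properties of the Mathieu operator $H_0=p^2/2+V\cos x$ \cite{DLMF}. Its levels $\cE_\nu(V)$, $\nu=0,1,\dots$, are simple for $V>0$ (Ince's theorem). Within each parity sector they are simple and analytic for all real $V$. For $V\to\infty$,
\begin{equation}
\cE_\nu=-V+(\nu+\tfrac12)\sqrt V+O(1).\label{mathieu}
\end{equation}

\section{Symmetry violation and Floquet spectrum}

\subsection{High momenta}

A fast particle is almost decoupled from the other states. Put $N=40$ and $w=\la p\ra^{-N}$. In Appendix A we use the adiabatic method of Ref.~\cite{Howland} to construct a periodic transformation $Y(s)$ with
\begin{equation}
Y^{-1}KY={\rm diag}(\Lambda_j-m\omega)+wB(s)w,\label{nf}
\end{equation}
where $\Lambda_j=j^2/2+z_j$ and $B$ is bounded. All these objects are holomorphic in $q$ for $\omega\ne0$, with locally uniform bounds. The operators $Y^{\pm1}$ are bounded on every Sobolev space, $[p,Y]$ is bounded, and $Y$ is unitary for real $q$. Unless stated otherwise, $K$, $U$ and all states refer from now on to this frame.

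The level shifts obey
\begin{gather}
z_j=\frac{V^2}{4j^2}+O(j^{-4}),\label{shift}\\
z_j-z_{-j}=\frac{3V^2\lambda^3\omega^3\rho\sin\theta}{4j^5}+O(j^{-6}).\label{split}
\end{gather}
Since $\lambda^3\omega^3\rho=E_1^2E_2/\omega^3$, the splitting contains the factor $E_1^2E_2\sin\theta$ expected in Ref.~\cite{source}. It decays as $j^{-5}$, which is still far larger than the coupling $wBw$. For this reason the two directions of motion can be brought into resonance separately.

The transformation preserves two properties of (\ref{H}). The first is the symmetry
\begin{equation}
(x,\lambda)\to(-x,-\lambda).\label{refl}
\end{equation}
The second concerns the expansion in $\lambda$: the term of order zero conserves $m$, and the term of order one changes $m$ by $\pm1$ or $\pm2$. We are also free to change finitely many $z_j$ and to absorb the difference in $B$.

The following observation is used repeatedly. Let $\Delta$ be diagonal, with $|\Delta_{jm}|\ge c\la j\ra^{-3}$ and $|\Delta_{jm}|\to\infty$ for $|m|\to\infty$. Then $G=w^2\Delta^{-1}$ is compact, and
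\begin{equation}
(\Delta+wBw)\Delta^{-1}w=w(1+BG).\label{BS}
\end{equation}
Every null vector of $\Delta+wBw$ lies in the range of $\Delta^{-1}w$. Thus $\Delta+wBw$ is injective if and only if $1+BG$ is invertible.

\subsection{Rational frequencies}

For rational $\omega_0$ the set $\Sigma=\{j^2/2-m\omega_0\}$ is discrete. By (\ref{nf}), $K$ is a relatively compact perturbation of ${\rm diag}(j^2/2-m\omega_0)$. Outside $\Sigma$ its spectrum therefore consists of isolated eigenvalues of finite multiplicity, also for complex $u$ \cite{Kato}.

We call a real point $q_0=(\omega_0,V_0,\lambda_0)$ with rational $\omega_0$ \emph{regular} if the following holds.

(a) All eigenvalues $\ve_\alpha$ of $K$ are simple and lie outside $\Sigma$. The spectrum is countable, so the eigenvectors $\phi_\alpha$ are complete.

(b) At fixed $\omega_0,V_0$, each $\ve_\alpha$ can be continued along a complex path from $\lambda_0$ to $\lambda=0$ as an algebraically simple eigenvalue outside $\Sigma$. Before the end point one has $\lambda\ne0$ and $\partial_\lambda\ve_\alpha\ne0$. At the end point $\ve_\alpha=\cE_\nu(V_0)$ modulo $\omega_0$ for some $\nu$, and $\cE_\nu'(V_0)\ne0$.

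(c) Take $(\ve_\alpha,V)$ as local coordinates in place of $u$. For every $\ve_\beta\not\equiv\ve_\alpha$ modulo $\omega_0$, either $\partial\ve_\beta/\partial V$ or $\partial^2\ve_\beta/\partial\ve_\alpha^2$ is nonzero at $q_0$.

In Appendix B we show that regular points are dense. They are the points $q_0$ of statement (I).

\section{Avoided crossings of arbitrary order}

\subsection{Exact reduction to three levels}

Fix a regular point and one of its eigenvalues. Choose the representative $\ve_\alpha(u)$ which ends at $\cE_\nu$ with $m=0$. For a large \emph{prime} $k$, put $M=2k$ and let $n$ be the integer nearest to $\sqrt{4k\omega_0}$. We study the $M$-photon transition from $\phi_\alpha$ to $|\pm\ra=|\pm n,M\ra$. Limits $n\to\infty$ are taken along this sequence.

We replace the frequency by a variable $v$, defined by
\begin{equation}
M\omega=\frac{n^2}{2}+\frac{v^2}{4n^2}-\ve ,\label{omega}
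\end{equation}
where $\ve$ is the spectral parameter. The variables $(u,\ve,v)$ stay in a small complex neighborhood of the points $(u,\ve_\alpha(u),V_0)$, with $u$ on the path (b). This neighborhood does not depend on $n$. In it $\omega-\omega_0=O(1/n)$ and ${\rm dist}(\ve,\Sigma)\ge\eta>0$. By setting $z_j=0$ for $|j|$ below a fixed bound we arrange that $|z_j|\le\eta/4$ for all $j$.

The denominators $d_{jm}=j^2/2-m\omega-\ve$ depend only on $(\ve,v)$. We call this pair \emph{admissible} if
\begin{equation}
|d_{jm}|\ge\tfrac12|j|^{-3/2}\label{adm}
\end{equation}
for all $|j|>n^{1/4}$ and $(j,m)\ne(\pm n,M)$. Let $\mathcal C_n$ be the set of real pairs which obey (\ref{adm}) without the factor $\frac12$. Appendix C establishes the following facts.

(A1) At fixed real $v$, the real $\ve$ with $(\ve,v)\notin\mathcal C_n$ have measure $o(1)$, uniformly in $v$.

(A2) If $(\ve_1,v)\in\mathcal C_n$ and $|{\rm Re}\,\ve-\ve_1|\le|{\rm Im}\,\ve|$, then $(\ve,v)$ is admissible.

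(A3) If $\ve$ keeps a fixed distance from the real axis, then $(\ve,v)$ is admissible for large $n$, also for complex $v$.

Let $\Phi$ have the three columns $\phi_\alpha(u),|+\ra,|-\ra$, where $\phi_\alpha(u)$ is the eigenvector at frequency $\omega_0$. Let $\tilde\Phi$ have as its rows the dual left eigenvector, $\la+|$ and $\la-|$. The eigenvalue equations show that both eigenvectors lie in the range of $w$. Hence
\begin{equation}
Q=K-\ve+\Phi\tilde\Phi=\Delta+wB_1w
\end{equation}
with bounded $B_1$. Here $\Delta_{jm}=d_{jm}+z_j$, increased by one on the sites $|\pm\ra$.

At admissible points $w\Delta^{-1}$ converges in norm, uniformly, to $w\,{\rm diag}(\Lambda_j-m\omega_0-\ve)^{-1}$ (Appendix C). The limit of $Q$ in this sense is $K(\omega_0,u)-\ve$ plus the eigenprojector of $\ve_\alpha$, which is invertible. By (\ref{BS}), $Q^{-1}w=\Delta^{-1}w(1+B_1G)^{-1}$ is then uniformly bounded for large $n$. We can thus define the $3\times3$ matrix
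\begin{equation}
F=1-\tilde\Phi Q^{-1}\Phi=\begin{pmatrix}f&\tilde b\\ b&h\end{pmatrix},
\end{equation}
where $h$ is the $2\times2$ block of the doublet. It satisfies
\begin{equation}
(K-\ve)Q^{-1}\Phi=\Phi F,\label{inter}
\end{equation}
and $Q^{-1}\Phi$ maps $\ker F$ bijectively onto $\ker(K-\ve)$, with inverse $\tilde\Phi$. The matrix $F$ is holomorphic in $u$. In $(\ve,v)$ it is continuous on the admissible set and holomorphic on any admissible domain, including domains in the $\ve$ plane at fixed $v$. For real arguments it is Hermitian when $\phi_\alpha$ is normalized.

Put $\delta_\pm=z_{\pm n}-v^2/4n^2$. Then
\[
(1+\delta_\pm)Q^{-1}|\pm\ra=|\pm\ra-Q^{-1}wB_1w|\pm\ra .
\]
Since $w|\pm\ra=O(n^{-N})$, we obtain
\begin{gather}
f=\frac{\ve_\alpha(u)-\ve}{1+\ve_\alpha(u)-\ve}+o(1),\qquad b,\tilde b=O(n^{-N}),\nonumber\\
h={\rm diag}\Big(\frac{\delta_\pm}{1+\delta_\pm}\Big)+O(n^{-2N}).\label{Fest}
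\end{gather}

\subsection{Resonance condition}

We define the resonance surface by
\begin{equation}
\det h=0,\qquad \hat f\equiv f-\frac{\tilde b_+b_+-\tilde b_-b_-}{h_{++}-h_{--}}=0.\label{res}
\end{equation}
For $\lambda$ bounded away from zero, Eqs.~(\ref{broken}) and (\ref{split}) give $\hat f-f=O(n^{5-2N})$.

The same bound holds on a fixed disc around $\lambda=0$. Indeed, $h$ has no term linear in $\lambda$, because such terms change $m$. By (\ref{refl}), $h_{++}-h_{--}$ is odd in $\lambda$, so it is divisible by $\lambda^3$. Equation (\ref{split}) and the maximum principle give
\[
\lambda^{-3}(h_{++}-h_{--})=\tfrac34V^2\omega^3\rho\sin\theta\;n^{-5}+O(n^{-6})
\]
on the whole disc. Moreover $b,\tilde b=O(\lambda^2n^{-N})$, since $M>2$. Thus $\hat f$ is holomorphic at $\lambda=0$ and equals $f$ there.

Away from $\lambda=0$ the two eigenvalues of $h$ differ by at least $cn^{-5}$. Their zeros define two \emph{sheets} of the surface, labeled by $\pm$. Multiplied by $4n^2$, each eigenvalue tends to $V^2-v^2$. On either sheet Eqs.~(\ref{res}) therefore tend to
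\begin{equation}
V=v,\qquad\ve_\alpha(u)=\ve .\label{limit}
\end{equation}
By (b) and the implicit function theorem they have a locally unique solution $u=u_n^\pm(\ve,v)$ at each admissible point. It has the same continuity and holomorphy as $F$.

Let $\mathcal B$ be a small real box centered at $(\ve_\alpha(q_0),V_0)$. For $(\ve,v)\in\mathcal B\cap\mathcal C_n$ the solution is real, by uniqueness. Let $y_0=(1,0,0)$, and let $y_1,y_2$ be unit eigenvectors of $h$ with eigenvalues $0$ and $h_2$. We have $|h_2|\ge cn^{-5}$, and $y_1$ tends to the direction of $|\pm\ra$ on the sheet $\pm$. Write
\[
b=gy_1+g'y_2,
\]
with the phase of $y_1$ chosen so that $g\ge0$. Let $\sigma_z={\rm diag}(1,-1)$ act on the doublet. The fraction in (\ref{res}) is $b^\dagger\sigma_zb/(h_2\,y_2^\dagger\sigma_zy_2)$, so
\[
f=|g'|^2/h_2+O(gn^{5-N}).
\]
With $y_0'=y_0-(g'/h_2)y_2$ we find
\begin{equation}
Fy_0'=gy_1+O(gn^{5-N}),\qquad Fy_1=gy_0 .\label{two}
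\end{equation}
If $g=0$, then $\dim\ker(K-\ve)\ge2$. We call a point with this property an \emph{exact crossing}. Equivalently, all $2\times2$ minors of $F$ vanish there.

If $g>0$, put $\chi_0=Q^{-1}\Phi y_0'$ and $\chi_1=Q^{-1}\Phi y_1$. Up to errors $o(1)$ and a phase, these vectors are $\phi_\alpha(u)$ and the resonant plane wave. Equations (\ref{inter}) and (\ref{two}) give
\begin{equation}
\|(K-\ve\mp g)(\chi_0\pm\chi_1)\|=o(g).\label{rabi}
\end{equation}
The error is small relative to $g$. We therefore need no lower bound on the gap, only that it is not zero.

\subsection{The gaps are open}

\emph{For large $n$ and on either sheet, $g>0$ at almost every point of $\mathcal B\cap\mathcal C_n$.}

Suppose that $g=0$ on a set of positive measure, say on the sheet $+$. We continue these exact crossings to $\lambda=0$, where they lead to a contradiction.

\emph{Continuation along the path.} Since $\ve_\alpha$ is not constant in $\lambda$, we may let the path (b) pass through a point $\lambda_1$, as close to zero as we wish, at which $\ve_1=\ve_\alpha(V_0,\lambda_1)$ is not real. Cover the curve traced by $\ve_\alpha$ between $\lambda_0$ and $\lambda_1$ by a finite chain of small overlapping squares, independent of $n$. Each square is either centered on the real axis or at a positive distance from it. Each carries a local solution $u_n^+$, and consecutive solutions agree on the overlaps. We take $\mathcal B$ so small that its $\ve$ range lies in the first square.

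The small denominators obstruct ordinary analytic continuation across the real axis. We pass it by a boundary uniqueness argument of the kind developed by Marmi and Sauzin for other small divisor problems \cite{Marmi}. The Riesz--Privalov theorem \cite{Duren} concerns a function which is holomorphic in a Jordan domain with rectifiable boundary and continuous on its closure. If it vanishes on a boundary set of positive length, it vanishes identically.

Fix a real $v$ and a square centered on the axis. Let $\mathcal C$ be the section of $\mathcal C_n$ in this square. For large $n$, the two parts of the square defined by
\[
\pm{\rm Im}\,\ve>{\rm dist}({\rm Re}\,\ve,\mathcal C)
\]
are such Jordan domains. Their closures are admissible by (A2). By (A1) they share the boundary set $\mathcal C$ of positive length, and they cover the square except for a strip of width $o(1)$. Consider a minor of $F$, evaluated on the sheet. If it vanishes on an open subset of one part, or on a subset of $\mathcal C$ of positive length, it vanishes on both parts.

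By Fubini's theorem, the minors vanish on a set of positive length in the first square for a set of $v$ of positive measure. For these $v$ they vanish along the whole chain. In the last square, around $\ve_1$, they are holomorphic in both $\ve$ and $v$ by (A3), and so vanish identically. Hence the sheet $+$ consists of exact crossings above a complex neighborhood of $u=(V_0,\lambda_1)$.

\emph{Approach to $\lambda=0$.} Since $\cE_\nu'(V_0)\ne0$, the pair $(\ve_\alpha,\lambda)$ gives coordinates near $(V_0,0)$. For suitable small $r_1<|{\rm Im}\,\ve_1|/2$ and $r_2>|\lambda_1|$, consider the bidisc
\[
\mathcal U=\{u:\ |\ve_\alpha(u)-\ve_1|<r_1,\ |\lambda|<r_2\}.
\]
Property (A3) applies throughout. For $u\in\mathcal U$ we solve $\hat f=0$ for $\ve$. Then $16n^4\det h\to(V^2-v^2)^2$, so by Rouch\'e's theorem there are exactly two roots $v$ near $V$. The resonance surface is thus a two-sheeted branched cover of $\mathcal U$.

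On the connected part $|\lambda|>|\lambda_1|/2$ the two sheets are separately holomorphic. The minors vanish there on the sheet $+$, by the identity theorem. The symmetry (\ref{refl}) preserves $\mathcal U$ and Eqs.~(\ref{res}), and it exchanges the sheets. So the minors vanish on the sheet $-$ as well. The sum and the product of the two values of a minor are holomorphic on all of $\mathcal U$, and therefore zero. The whole surface above $\mathcal U$ consists of exact crossings.

\emph{Contradiction.} At $\lambda=0$ the number $m$ is conserved, and $h$ is diagonal in the parity basis. Each diagonal entry supplies one root $v$. Equations (\ref{res}) then read
\begin{equation}
\ve=\cE_\nu(V),\qquad\ve+M\omega=\cE_*(V),
\end{equation}
where $\cE_*$ is the even or the odd Mathieu level near $n^2/2$. By Ince's theorem and analyticity these two levels differ, except at isolated $V$, which we omit. We choose the level whose parity is opposite to that of $\cE_\nu$. At fixed $V$, its root continues to holomorphic functions $\ve(\lambda),\omega(\lambda)$.

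Return to the frame (\ref{H}), and let $\varphi_\nu,\varphi_*$ be the two Mathieu functions. Here ${\rm Im}\,\omega\neq0$ by (\ref{omega}), so $K$ has compact resolvent and regular perturbation theory applies. At $\lambda=0$ the eigenvalue $\ve$ has algebraic multiplicity two, with eigenvectors $\varphi_\nu$ at $m=0$ and $\varphi_*$ at $m=M$. The kernel stays two-dimensional for small $\lambda$. Hence the Schur complement of $K-\ve$ on these two states vanishes identically.

Each power of $\lambda$ raises $m$ by at most two. The element of the Schur complement which leads from $m=0$ to $m=2k$ is therefore
\[
(-\lambda\rho e^{-i\theta}/8)^k\,\Gamma(V)+O(\lambda^{k+1}),
\]
where
\begin{multline}
\Gamma(V)=\sum\int dx\;\varphi_*\,W_{k_r}R_{\kappa_{r-1}}W_{k_{r-1}}\cdots\\
\cdots R_{\kappa_1}W_{k_1}\varphi_\nu .\label{Gamma}
\end{multline}
The sum runs over all ways of writing $k=k_1+\dots+k_r$ with $k_i\ge1$. We have put $\kappa_i=k_1+\dots+k_i$, $W_l=V\cos^{(l)}(x)/l!$ and
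\[
R_\kappa=\Big[\cE_\nu+\frac\kappa k(\cE_*-\cE_\nu)-H_0\Big]^{-1}.
\]
It follows that $\Gamma$ vanishes on an open set of $V$ near $V_0$. It is meromorphic in a connected region containing this set and the segment $[0,V_0]$, so it vanishes identically. However, in Appendix D we show that its leading Taylor coefficient at $V=0$ is nonzero when $k$ is prime. This contradiction proves that the gaps are open.

\section{Average current}

\subsection{Height of the resonances}

We treat the sheet $+$; the other one is identical. The current could be offset by resonances with further plane waves, and these have to be excluded for all times.

If a vector $\chi(s)$ obeys $\|(K-\ve)\chi\|\le\delta$, Duhamel's formula gives
\begin{equation}
\begin{gathered}
\|\chi(s_0)\|\le C(\|\chi\|+\delta),\\
\|(U-e^{-i\ve T})\chi(s_0)\|\le C\delta .
\end{gathered}
\end{equation}
These bounds transfer (\ref{rabi}), and the approximate form of $\chi_0,\chi_1$, from $K$ to $U$. We omit the argument $s_0$. Each plane wave satisfies $(U-\zeta_j)|j\ra=O(\la j\ra^{-N})$, with $\zeta_j=e^{-i\Lambda_jT}$. For unit vectors with $\|(U-\zeta)\chi\|\le\delta$ and $\|(U-\zeta')\chi'\|\le\delta'$, where $|\zeta|=|\zeta'|=1$, one has
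\begin{equation}
\sup_l|\la\chi'|U^l|\chi\ra|\le\frac{\delta+\delta'}{|\zeta-\zeta'|}.\label{sep}
\end{equation}
By Appendix C, $u_n^+$ extends from $\mathcal B\cap\mathcal C_n$ to all of $\mathcal B$, and the extension converges in $C^2$ to the solution of (\ref{limit}).

\emph{Momenta far above $n$.} Let $\Pi_j$ project on $|p|\le|j|^{1/2}$, and let $U_j$ be the propagator of (\ref{nf}) truncated to this subspace. At fixed $v$ its eigenphases are Lipschitz in $\ve$, with constant $C(1+|j|/n^2)$. By (\ref{omega}), the phase $\Lambda_jT$ has the derivative $2\pi\Lambda_j/(M\omega^2)+O(1)$. For $|j|\ge An$, with a large fixed $A$, each difference of phases is thus monotonic, with slope of order $j^2/n^2$. The condition
\begin{equation}
{\rm dist}(\zeta_j,{\rm spec}\,U_j)\ge|j|^{-3}\quad\text{for all }|j|\ge An\label{far}
\end{equation}
therefore fails on a set of measure at most $C\sum_{j\ge An}j^{-5/2}=o(1)$.

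Assume (\ref{far}) and put $y=(U_j-\zeta_j)^{-1}\Pi_j\psi$, so that $\|y\|\le|j|^3$. Since $(U-U_j)\Pi_j=O(|j|^{-N/2})$, we have
\[
\Pi_j\psi=(U-\zeta_j)y+O(|j|^{3-N/2}).
\]
Smoothness gives $(1-\Pi_j)\psi=O(j^{-2})$. Applying $\la j|U^l$ we obtain
\begin{equation}
\sup_l|\la j|U^l|\psi\ra|\le Cj^{-2},\qquad|j|\ge An .\label{tail}
\end{equation}
By approximation with smooth vectors, the weight which any fixed vector acquires in this range is $o(1)$, uniformly in $l$.

\emph{Intermediate momenta.} Consider another Floquet state $\phi_\beta$ of the regular point. In the frame (\ref{H}), $K(\omega)=K(\omega_0)-i(\omega-\omega_0)\partial_s$. The eigenvector is smooth in $s$, and the reduced resolvent preserves this smoothness, because all $s$ derivatives of $W$ are bounded. Perturbation theory in $\omega-\omega_0$ is therefore defined to every order. At order 19 it yields an analytic function $\ve_\beta(\omega,u)$ and an approximate eigenvector close to $\phi_\beta(u)$, with error $O(n^{-20})$. We require
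\begin{equation}
|\Lambda_j-m\omega-\ve_\beta(\omega,u)|\ge n^{-3}\label{mid}
\end{equation}
for $n^{1/2}\le|j|<An$ and all $m$.

Only $O(n)$ pairs $(j,m)$ can violate (\ref{mid}), and they have bounded $m/M$. Up to $o(1)$ in $C^2$, the expression in (\ref{mid}) is an affine function of $\ve$ minus $\ve_\beta$, written in the coordinates of (c). On a small enough box, either its first derivative in $v$ or its second derivative in $\ve$ is bounded away from zero. Each pair then excludes a measure $O(n^{-3/2})$, and the total is $o(1)$.

For any finite set of $\beta$, any small enough box and all large $n$, we can thus find a point of $\mathcal C_n$ at which $g>0$ and (\ref{far}), (\ref{mid}) hold. We let the box shrink and the set of $\beta$ grow sufficiently slowly with $n$. This defines the points $q_n\to q_0$. From here on $\phi_\alpha,\phi_\beta$ denote the states at $q_0$, and $U=U(q_n)$. Note that $U\to U(q_0)$ strongly.

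By (\ref{sep}) and (\ref{mid}), the weight of $U^l\phi_\beta$ on $n^{1/2}\le|j|<An$ is $o(1)$, uniformly in $l$, for each $\beta\ne\alpha$. By completeness the same holds for $\psi-C_\alpha\phi_\alpha$. For $j\ne n$, the bounds on $d_{jm}$ and Eq.~(\ref{split}) give $|\zeta_j-e^{-i\ve T}|\ge c\la j\ra^{-5}$. Hence
\begin{equation}
\sup_l|\la j|U^l|\chi_0\ra|\le C\la j\ra^{5-N},\quad|j|<An,\ j\ne n .\label{tight}
\end{equation}

\emph{Population of the resonant state.} Put $\Psi_l=U^l\phi_\alpha$ and take any sequence $l=l_n$. By (\ref{tight}) and the remark after (\ref{tail}), the vectors $\Psi_l-|n\ra\la n|\Psi_l\ra$ form a precompact set. Also $(U-e^{-i\ve T})\Psi_l\to0$. Their limit points are therefore eigenvectors of $U(q_0)$ with quasienergy $\ve_\alpha$, that is, multiples of $\phi_\alpha$. Consequently
\begin{equation}
|\la\phi_\alpha|\Psi_l\ra|^2+|\la n|\Psi_l\ra|^2=1+o(1)
\end{equation}
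uniformly in $l$.

By (\ref{rabi}), the vectors $(\chi_0\pm\chi_1)/\sqrt2$ lie within $o(1)$ of vectors $\chi_\pm$ whose spectral supports are disjoint arcs around $e^{-i(\ve\pm g)T}$. Thus
\begin{equation}
\phi_\alpha=(\chi_++\chi_-)/\sqrt2+o(1),\label{halves}
\end{equation}
and
\[
|\la\phi_\alpha|\Psi_l\ra|^2-|\la n|\Psi_l\ra|^2=2{\rm Re}\,\la\chi_+|\Psi_l\ra\la\Psi_l|\chi_-\ra+o(1).
\]
The product on the right has zero mean over $l$, because the supports are disjoint. The mean of $|\la n|\Psi_l\ra|^2$ is therefore $\frac12+o(1)$, and that of $|\la n|U^l|\psi\ra|^2$ is $\frac12|C_\alpha|^2+o(1)$.

\emph{The current.} The force in (\ref{H}) and the commutator $[p,Y]$ are bounded. The physical momentum, averaged over one period, is thus the expectation of $p$ plus a uniformly bounded operator in the state $U^l\psi$. Equation (\ref{tail}) gives $\sum_j|j|\sup_l|\la j|U^l|\psi\ra|^2<\infty$. The orbit is then precompact and hence almost periodic, and the series for the momentum converges uniformly in $l$. So $J$ exists.

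The range $|j|<n^{1/2}$ contributes $O(n^{1/2})$ to $J$, and the range $|j|\ge An$ contributes $o(1)$. The remaining $j\ne n$ carry a weight $o(1)$ and contribute $o(n)$. The term $j=n$ gives Eq.~(\ref{height}). Since some $C_\alpha$ is nonzero, statement (I) is proved.

\subsection{Divergence of the running current}

At fixed $t$, $P(t)$ is continuous in $q$. For each integer $L$ and each sign, the set
\[
\{q:\ \pm P(t)>L\text{ for some }t>L\}
\]
is therefore open. By (I) it is dense. Baire's theorem, applied to the intersection of these sets, proves (II).

\subsection{Disappearance of the Floquet states}

We now turn the repeated splitting of states proposed in Ref.~\cite{Hone} into a category argument, of the type used in Refs.~\cite{Casati,Simon}. Let $\mu_q$ be the spectral measure of $\psi$, and let $I(q)$ be the sum of the squared masses of its atoms. Then
\[
I(q)=\inf_L\iint\Big|\frac1L\sum_{l=1}^{L}(\zeta/\zeta')^l\Big|^2d\mu_q(\zeta)\,d\mu_q(\zeta').
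\]
As an infimum of continuous functions, $I$ is upper semicontinuous. It is therefore continuous at generic $q$.

Let $q_0$ be regular, and let $\alpha$ label its largest atom, so that $|C_\alpha|^2\ge I(q_0)$. The measures $\mu_{q_n}$ converge weakly to $\mu_{q_0}$. Take a short open arc around this atom. The atoms of $\mu_{q_n}$ outside the arc contribute at most $I(q_0)-|C_\alpha|^4+o(1)$ to $I(q_n)$. Inside the arc the total mass is $|C_\alpha|^2$, and by (\ref{halves}) no atom exceeds $|C_\alpha|^2/2$. Both statements hold up to errors which vanish when first $n\to\infty$ and then the arc shrinks. Hence
\begin{equation}
\limsup_{n\to\infty}I(q_n)\le I(q_0)-\tfrac12I(q_0)^2 .
\end{equation}
Regular points are dense, so $I=0$ at every point of continuity. Taking for $\psi$ each plane wave in turn, we see that generically $U$ has no eigenvector.

Finally, by (\ref{nf}), $U-{\rm diag}(\zeta_j)$ is of trace class. Such a perturbation of a unitary operator preserves its absolutely continuous spectrum \cite{Birman}, which is thus empty. This proves (III).

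\section{Concluding remarks}

The violation of the two ratchet symmetries, Eq.~(\ref{broken}), suffices for currents of any size and either sign. Such currents occur arbitrarily close to any choice of frequency, depth and amplitude, including those of Ref.~\cite{source}. At generic parameters neither the asymptotic current nor the expansion in Floquet states exists. By the Kuratowski--Ulam theorem, for generic $(\omega,V)$ this happens on a dense $G_\delta$ set of driving amplitudes, as anticipated in Ref.~\cite{Hone}.

Statements (II) and (III) are topological, and we do not claim that they hold on a set of positive measure. The gaps are at most $O(n^{-N})$, so the high resonances are very narrow and develop very slowly. There is no conflict with computations in a finite basis or with experiments of finite duration. Our results concern zero quasimomentum and strictly coherent evolution. The rate at which $P(t)$ diverges remains open.

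\appendix

\section{Adiabatic transformation}

We write $Z\in\mathcal O(r)$ if the matrix elements of $Z(s)$, and each of their $s$ derivatives, are $O(\la j\ra^{-r}\la j-j'\ra^{-l})$ for every $l$. Orders add under multiplication. Suppose that $K$ has been brought to the form $-i\omega\partial_s+p^2/2+D+Z$, with $D\in\mathcal O(1)$ diagonal and $Z\in\mathcal O(r)$. Initially $r=0$, $D=0$ and $Z=W$, which has no diagonal. Put
\[
S_{jj'}=\frac{2Z_{jj'}}{j'^2-j^2}\quad(|j|\ne|j'|),
\]
and $S_{jj'}=0$ otherwise. Then $S\in\mathcal O(r+1)$, and $S$ is anti-Hermitian for real parameters. Conjugation with $e^S$ replaces $Z$ by $Z+[p^2/2,S]+\mathcal O(r+1)$. The commutator cancels the entries with $|j|\ne|j'|$. The entries with $j'=-j$ belong to every class, and the diagonal is added to $D$.

We repeat this step until $r=2N+2$. A diagonal phase factor then replaces $D(s)$ by its mean, ${\rm diag}(z_j)$. This gives (\ref{nf}). Each step respects (\ref{refl}) and the harmonic content of the orders $\lambda^0$ and $\lambda^1$.

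To compute $z_j$, insert
\[
\exp\Big[ijx-\frac{ij^2t}{2}+i\vartheta(x,t)-i\int^tz(t')dt'\Big]
\]
into the Schr\"odinger equation for (\ref{H}), with $\vartheta$ of zero spatial mean. One finds
\begin{equation}
j\vartheta_x+\vartheta_t-\tfrac i2\vartheta_{xx}+W=z-\tfrac12\vartheta_x^2 ,
\end{equation}
so $z(t)$ is the spatial mean of $\vartheta_x^2/2$. Each order in $1/j$ is determined by one integration over $x$. Truncation at high order gives an approximate eigenvector $|j,0\ra+O(1/j)$ of $K$, with error $O(j^{-7})$. Applying $\la j,0|Y^{-1}$ and using (\ref{nf}) shows that $z_j$ is the time average of $z$, to this accuracy.

We have $\vartheta=O(1/j)$. The nonlinear term first enters $\vartheta$ at order $j^{-3}$, in the harmonics $e^{\pm2ix}$. It reaches the harmonics $e^{\pm ix}$ only at order $j^{-5}$. Its effect on $z$ is thus $O(j^{-6})$. With $e^{i\lambda X}=\sum_l\xi_le^{ils}$, the linear equation gives
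\[
\frac{V^2}{4}\sum_l\frac{|\xi_l|^2}{(j+l\omega)^2-1/4},
\]
understood as a series in $1/j$, whose coefficients are polynomials in the parameters. The first three moments of $l\omega$ with weights $|\xi_l|^2$ are $0$, $\overline{a^2}$ and $\overline{a^3}$, where the bar denotes a time average. Hence
\begin{equation}
z_j=\frac{V^2}{4j^2}+\frac{V^2(12\overline{a^2}+1)}{16j^4}-\frac{V^2\overline{a^3}}{j^5}+O(j^{-6}).
\end{equation}
Since $\overline{a^3}=-\frac38\lambda^3\omega^3\rho\sin\theta$, Eqs.~(\ref{shift}) and (\ref{split}) follow.

\section{Density of regular points}

Fix a rational $\omega_0$. By (\ref{mathieu}) and analyticity, the following holds for all but countably many $V>0$: the levels $\cE_\nu$ lie outside $\Sigma$, are distinct modulo $\omega_0$, and have nonzero derivatives. Let $V_1$ be such a value. We take $V$ near $V_1$, and $\lambda$ in an arbitrarily large disc.

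\emph{Eigenvalues cannot escape to $\Sigma$.} For $\sigma\in\Sigma$ consider the circles
\[
|\ve-\sigma|=|V|^2/(2l+1)^2 .
\]
By (\ref{shift}) they pass between the levels $\sigma+z_j$. Replace $z_j$ by $i$ for $|j|$ below a large fixed bound. Then $|\Lambda_j-m\omega_0-\ve|\ge c\la j\ra^{-3}$, both at $\ve=\sigma$ and on the circles with large $l$. The operator $G$ of Eq.~(\ref{BS}) on the circles converges in norm, as $l\to\infty$, to its value at $\sigma$.

At $\ve=\sigma$ and $u=(V_1,0)$ the operator $1+BG$ is invertible. By the analytic Fredholm theorem it is invertible at $(V_1,\lambda)$ except for isolated $\lambda$. There are only finitely many $\sigma$ modulo $\omega_0$. Join any nonexceptional real $\lambda$ to zero by a path which avoids the exceptional points. Let $\mathcal N$ be the product of a small disc around $V_1$ and a thin neighborhood of this path. On $\mathcal N$, no point of $\Sigma$ is an eigenvalue, and all circles with large $l$ are free of spectrum.

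The spectrum is $\omega_0$-periodic and confined to a horizontal strip. For each large $l$, the number of eigenvalues modulo $\omega_0$ outside the circles is therefore finite and constant on $\mathcal N$. The numbers $e^{2\pi i\ve/\omega_0}$ are the roots of a monic polynomial with holomorphic coefficients. Its discriminant is nonzero at $(V,0)$ for every nonexceptional real $V$. Every eigenvalue is included for large enough $l$.

\emph{No branch is constant in $\lambda$ at fixed real $V$.} Otherwise, by the analytic Fredholm theorem, some $\ve\notin\Sigma$ would be an eigenvalue for all $\lambda$. Use the frame (\ref{H}) and put $G_0={\rm diag}(j^2/2-m\omega_0-\ve)^{-1}$. The blocks of $G_0$ at fixed $j$ have uniformly bounded Hilbert--Schmidt norms, and $W$ couples only neighboring $j$. Thus $\|G_0WG_0\|\le C\sup_l|\xi_l|$. This tends to zero for real $\lambda\to\infty$, by van der Corput's lemma applied away from the finitely many zeros of $X''$. An eigenvector obeys $\phi=G_0WG_0W\phi$, which is impossible for large $\lambda$.

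\emph{No two branches obey $\ve_\beta=c_1\ve_\alpha+c_2$ on an open set}, unless they coincide modulo $\omega_0$. Such a relation could be continued within $\mathcal N$, avoiding the zeros of the discriminant, to $\lambda=0$. It would give $\cE_\mu=c_1\cE_\nu+{\rm const}$ with $\mu\ne\nu$, first near $V_1$ and then for all $V>0$. This contradicts (\ref{mathieu}). Hence the two derivatives in (c) do not both vanish identically.

The zeros of a nontrivial analytic function have measure zero, and only countably many functions are involved. So (a), (c) and $\partial_\lambda\ve_\alpha\ne0$ hold at almost every real point of $\mathcal N$. At a nonexceptional $V_0$, the zeros of the discriminant and of the derivatives $\partial_\lambda\ve$ form a countable set of $\lambda$. A path which avoids them gives (b). Since $\omega_0$, $V_1$ and $\lambda$ were taken from dense sets, regular points are dense.

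\section{Small denominators}

By (\ref{omega}),
\[
d_{jm}=\frac{j^2}{2}-\frac mM\Big(\frac{n^2}{2}+\frac{v^2}{4n^2}\Big)+\Big(\frac mM-1\Big)\ve .
\]
For $|j|=n$ and $m\ne M$ one has $|d_{jm}|\ge\omega_0/2$. For the other $|j|>n^{1/4}$, only those $m$ matter for which $|d_{jm}|<1$ somewhere. There are $O(1+j^2/n^2)$ of them, and they obey $m/M=[j^2+O(1)]/[n^2+O(1)]$. Consequently
\begin{equation}
\Big|\frac mM-1\Big|\ge c\,\frac{|j^2-n^2|}{n^2}\ge c'\max\Big(\frac1n,\frac1{|j|}\Big).\label{slope}
\end{equation}
The measure excluded at fixed real $v$ is at most
\[
C\sum_{j>n^{1/4},\,j\ne n}j^{-3/2}\frac{n^2+j^2}{|n^2-j^2|}=O(n^{-1/8}),
\]
which is (A1). For real $v$, $d_{jm}$ is affine in $\ve$ with real coefficients. In the cone of (A2) this gives $|d_{jm}(\ve)|\ge|d_{jm}(\ve_1)|/\sqrt2$. For complex $v$, Eq.~(\ref{slope}) gives $|m/M|\le Cn|m/M-1|$, and so
\[
|{\rm Im}\,d_{jm}|\ge|m/M-1|\,(|{\rm Im}\,\ve|-C/n).
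\]
Under the assumption of (A3) this exceeds $c/|j|$, which proves (A3).

Next let $|j|\le n^{1/4}$ and $d^0_{jm}=j^2/2-m\omega_0-\ve$. We have $|d^0_{jm}|\ge\eta$ and $|m|\le C\la j\ra^2|d_{jm}^0|$. Therefore
\[
d_{jm}=d^0_{jm}\,[1+O(\la j\ra^2/n)].
\]
For $|j|>n^{1/4}$ the entries of $w\Delta^{-1}$ are $O(|j|^{3/2-N})$ at admissible points, because $z_j=O(j^{-2})$. These two estimates give the convergence of $w\Delta^{-1}$ used in Section IV\,A.

To extend $F$ to all of $\mathcal B$, take a smooth real function $\tau$ which vanishes on $[-\frac12,\frac12]$ and equals one outside $(-1,1)$. Multiply $1/\Delta_{jm}$ by $\tau(|j|^{3/2}d_{jm})$ at the sites covered by (\ref{adm}). Nothing changes on $\mathcal C_n$. Each derivative with respect to $(u,\ve,v)$ costs at most a factor $C\la j\ra^4$, which is absorbed by $w$. The convergence of $w\Delta^{-1}$ and the estimates (\ref{Fest}) thus hold in $C^2$. Division by the doublet splitting, with two derivatives, costs at most $Cn^{15}$, which is absorbed by $n^{-2N}$. The equations of each sheet therefore converge in $C^2$, and by the implicit function theorem so do their solutions.

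\section{Leading multiphoton amplitude}

At $V=0$ the function $\varphi_\nu$ consists of plane waves $\pm j_0$, where $j_0\ge0$ does not depend on $n$, and $\varphi_*$ consists of $\pm n$. Put $r=n-j_0$. For large $n$ we have $r>0$ and $k>2n$. The prime $k$ does not divide $n^2-j_0^2$, so $j_0^2+\kappa(n^2-j_0^2)/k$ is not an integer for $0<\kappa<k$. All resolvents in (\ref{Gamma}) are therefore regular at $V=0$.

Expand the resolvents and the two eigenfunctions in $V$. This inserts factors $W_0=V\cos x$. Each power of $V$ shifts the momentum by one, so the lowest order of $\Gamma$ is $V^r$. It comes from the monotonic paths $j_0\to n$ and $-j_0\to-n$. They carry the factors $i^k$ and $(-i)^k$. Since $k$ is odd and the parities are opposite, the two contributions are equal. Up to a nonzero factor, the coefficient of $V^r$ is
\begin{equation}
\mathcal S=\sum_{k_1+\dots+k_r=k}\frac{k!}{k_1!\cdots k_r!}\prod_{l=1}^{r-1}\frac1{D_l},
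\end{equation}
where now $k_l\ge0$ and
\[
D_l=\frac{\kappa_l}{k}(n^2-j_0^2)-l(2j_0+l).
\]

The terms have both signs, so we evaluate this rational number modulo $k$. If $\kappa_l=0$, then $D_l=-l(2j_0+l)$. If $\kappa_l=k$, then $D_l=(r-l)(2j_0+r+l)$. In both cases $D_l$ is an integer prime to $k$, because its factors lie between $1$ and $2n$. If $0<\kappa_l<k$, then $1/D_l$ is $k$ divided by an integer prime to $k$. So every product has a denominator prime to $k$.

The multinomial coefficient is divisible by $k$ unless one of the $k_l$ equals $k$. Let this be $k_{e+1}$, with $0\le e\le r-1$. The corresponding product is
\[
\frac{(-1)^e(2j_0)!}{e!\,(2j_0+e)!}\;\frac{(n+j_0+e)!}{(r-1-e)!\,(2n-1)!}.
\]
The sum of these $r$ terms is
\[
\frac{(2j_0)!\,r}{(2n-1)!}\sum_{e=0}^{r-1}(-1)^e\binom{r-1}{e}\binom{n+j_0+e}{r}.
\]
The last sum is a finite difference of order $r-1$ and equals $(-1)^{r-1}(n+j_0)$. Hence
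\begin{equation}
\mathcal S\equiv(-1)^{r-1}\frac{(2j_0)!\,(n^2-j_0^2)}{(2n-1)!}\not\equiv0\pmod k .
\end{equation}
Thus $\mathcal S\ne0$, and $\Gamma(V)$ does not vanish identically.

\end{document}
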